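\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\KK}{\mathcal K}
\newcommand{\GG}{\mathcal G}
\newcommand{\AAA}{\mathcal A}
\newcommand{\TT}{\mathsf T}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\TR}{Tr}
\DeclareMathOperator{\Var}{Var}

\title[Mean Field Quantum Spin Glasses]{The Thermodynamic Limit for Mean Field Quantum Spin Glasses with Non-Commuting Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the quenched pressure of a mean field quantum spin glass converges at every temperature. The interaction may be of any bounded order in non-commuting spin operators, with i.i.d.\ centered couplings of finite variance. No Feynman-Kac representation is needed, so the result applies to the quantum Heisenberg spin glasses and to random $p$-local Pauli Hamiltonians.
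\end{abstract}
\maketitle

\section{Introduction}

The thermodynamic limit of classical mean field spin glasses is by now well understood. Guerra and Toninelli \cite{GT} obtained it when the covariance of the Hamiltonian is a convex function of the overlap. Ho \cite{Ho} recently removed the convexity assumption, and Chen, Ho and Issa \cite{CHI} identified the limit in that generality. Much less is known for quantum models. Crawford \cite{Cr} proved that for a large class of them the pressure is asymptotically independent of the law of the disorder, and that it converges for the Sherrington-Kirkpatrick model in a transverse field. Parisi-type formulas for transverse field models followed \cite{AB,MW}. These convergence proofs use a Feynman-Kac representation with positive weights, which makes the problem classical.

Here we prove convergence without such a representation. For the basic examples, let $S^x_i,S^y_i,S^z_i$ be the Pauli operators on the $i$th factor of $(\mathbb C^2)^{\otimes N}$. The quantum Heisenberg spin glasses have the Hamiltonians
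\begin{equation}\label{Heis}
\frac1{2\sqrt N}\sum_{i,j}J_{ij}\bigl(S^z_iS^z_j+aS^x_iS^x_j+bS^y_iS^y_j\bigr),
\qquad
\frac1{2\sqrt N}\sum_{\nu}\sum_{i,j}J^\nu_{ij}S^\nu_iS^\nu_j .
\end{equation}
Such models have been studied by physicists since Bray and Moore \cite{BM}, see also \cite{KMGP}. The existence of their pressure was left open in \cite{Cr}, and we know of no later proof. A further example is the sum of all $p$-local Pauli operators with independent coefficients; see \cite{AGK,Bh} for work on its energy. For the fermionic SYK model, convergence was shown at high temperature in \cite{GPSZ} and at all temperatures by He \cite{He}. There the quenched and annealed pressures agree, which is false for \eqref{Heis} at low temperature.

The obstacle is the imaginary time self-overlap. It enters the Guerra-Toninelli interpolation with the wrong sign, and without a positive path measure one cannot fix it by restricting the paths. We proceed differently. A state is separated into its magnetizations and the fluctuations around them. The energy of the magnetizations is a classical ground state problem. For the fluctuations we show that the pressure, once near its upper limit, cannot move away. Within $\delta$ of that limit, two small convex terms added to the variational principle confine the self-overlap to a ball of radius $O(\sqrt\delta)$ and the remaining spin glass order to $O(\delta)$. The effect of adding one spin is then a nearly critical value of a smooth one-site functional. Two such values differ by $O(\delta^{3/2})$, which is too little to produce an oscillation of size $\delta$.

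Several ingredients are adapted from earlier work. The separation of magnetizations by concentration follows the TAP approach of \cite{Su,CPS}, and Lemma~\ref{chaos} uses Chatterjee's proof of disorder chaos \cite{Ch}. We use increments as in \cite{ASS,CM}, concentration at a maximizing parameter as in \cite{Mo}, and Eldan's decomposition by a Gaussian field \cite{El}. The one-site problem with a bath is that of \cite{BM}. Auxiliary systems coupled to each site, and a quantum cavity method, were used for the SYK model in \cite{He} and \cite{SZ}.

Section~\ref{Results} states the results and Section~\ref{Univ} reduces them to Gaussian disorder. Sections~\ref{Baths} and~\ref{Classical} collect facts about baths and classical ground states. Section~\ref{Fluct} introduces the model for the fluctuations, and Section~\ref{Pressure} completes the proof.

\section{Results}\label{Results}

Let $S=(S^1,\dots,S^D)$ and $h$ be self-adjoint $n\times n$ matrices, and let $S_i,h_i$ be their copies at site $i$ of $(\mathbb C^n)^{\otimes N}$. A dot denotes the sum of products of entries, without conjugation. Fix $P\ge2$. To each ordered tuple $I=(i_1,\dots,i_p)$ of distinct sites, $2\le p\le P$, attach a random tensor $J_I\in(\R^D)^{\otimes p}$. These tensors are independent and centered, their law depends only on $p$, and $\E|J_I|^2<\infty$. Put
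\begin{equation}\label{Ham}
H(\sigma)=\sum_{p=2}^PN^{-\frac{p-1}2}\sum_{I=(i_1,\dots,i_p)}J_I\cdot(\sigma_{i_1}\otimes\dots\otimes\sigma_{i_p}),
\end{equation}
where the $\sigma_i$ may be vectors in $\R^D$ or the operators $S_i$. The partition function and the quenched pressure are
\[
Z_N(\beta)=\TR\, e^{\beta(H(S)+\sum_ih_i)},\qquad \alpha_N(\beta)=\frac1N\E\log Z_N(\beta).
\]

\begin{theorem}\label{main}
For every $\beta\in\R$ the limit $\alpha(\beta)=\lim_N\alpha_N(\beta)$ exists and is finite. It depends on the laws of the couplings only through their covariances, and $\frac1N\log Z_N(\beta)\to\alpha(\beta)$ in $L^2$. For Gaussian couplings the convergence is also almost sure.
\end{theorem}

\begin{corollary}\label{ground}
The largest eigenvalue of $N^{-1}(H(S)+\sum_ih_i)$ converges in $L^2$ to $\lim_{\beta\to\infty}\alpha(\beta)/\beta$.
\end{corollary}

The corollary follows because that eigenvalue is within $\beta^{-1}\log n$ of $(\beta N)^{-1}\log Z_N(\beta)$.

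\begin{remark}
The theorem covers \eqref{Heis} for all real $a,b$, in any uniform field and for any spin, since the terms with $i=j$ contribute $O(\sqrt N)$. It also covers all finite mixtures of random $p$-local Pauli Hamiltonians with $p\ge2$.
\end{remark}

\begin{remark}
We use one recent theorem, the classical result of \cite{Ho}, and only in Lemma~\ref{gs}. It is not needed when the classical covariance is convex, as it is for \eqref{Heis} with $a,b\ge0$. We obtain neither a rate of convergence nor a Parisi-type formula for $\alpha$.
\end{remark}

In the proofs we absorb $\beta$ into $J$ and $h$, and rescale so that $\|v\cdot S\|\le|v|$ for $v\in\R^D$. The magnetizations of a state then lie in the unit ball $\B$ of $\R^D$. Constants $C$ depend only on the model unless we say otherwise. The symbol $o(\cdot)$ refers to $N\to\infty$ with all other parameters fixed, and is meant in probability for random quantities.

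\section{Universality and Fluctuations}\label{Univ}

Let $L(u)$, $0\le u\le1$, be a step function with values in complex matrices. Let $Y=A_1(u_1)\cdots A_k(u_k)$ be a list of matrices with times attached, and put $\|Y\|=\prod\|A_j\|$. We write $\TR\TT[e^{\int L}Y]$ for the trace of the product of the factors $e^{L(u)du}$ and $A_j$, arranged in order of increasing time.

\begin{lemma}\label{Holder}
$\bigl|\TR\TT[e^{\int L}Y]\bigr|\le\|Y\|\exp\int_0^1\log\TR\, e^{\operatorname{Re}L(u)}\,du$.
\end{lemma}

\begin{proof}
By the Lie-Trotter formula, the product is a limit of products of the $A_j$, unitaries, and matrices $e^{\Delta\operatorname{Re}L(u)}$ whose time steps $\Delta$ sum to $1$. Apply H\"older's inequality for Schatten norms with the exponents $1/\Delta$.
\end{proof}

For constant self-adjoint $L$ this is essentially an estimate of \cite{Cr}. It bounds the $k$th derivative of $\log\TR\, e^L$ in the directions $A_1,\dots,A_k$ by $C_k\prod\|A_j\|$.

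\begin{lemma}\label{univ}
Replacing the couplings by Gaussian ones with the same covariances changes $\alpha_N$ by $o(1)$. Moreover $\Var(\log Z_N)\le CN$.
\end{lemma}

\begin{proof}
We use Lindeberg's method as in \cite{Ch2}, replacing one tensor at a time. Let $\lambda=N^{-(p-1)/2}$. The Taylor polynomials of degree two have equal means, and each remainder has mean at most $C\,\E\min(\lambda^2|J_I|^2,\lambda^3|J_I|^3)=o(\lambda^2)$. There are at most $N^p$ tensors of order $p$, so the total error is $o(N)$. The variance bound is the Efron-Stein inequality.
\end{proof}

From now on the couplings are Gaussian. Then $\log Z_N$ is a $C\sqrt N$-Lipschitz function of standard Gaussian variables, so $\frac1N\log Z_N-\alpha_N\to0$ almost surely. It remains to prove that $\alpha_N$ converges.

\section{Baths}\label{Baths}

A \emph{kernel} is a matrix valued function on $[0,1]$, extended periodically. We write $K\cdot K'=\int_0^1K(w)\cdot K'(w)\,dw$ and $\|K\|^2=K\cdot\overline K$. Let $\KK$ be the closed convex cone in $L^2$ generated by the kernels
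\begin{equation}\label{gen}
aa^*e^{\omega w}+\bar a\bar a^*e^{\omega(1-w)},\qquad a\text{ a complex vector},\ \omega\in\R .
\end{equation}
The \emph{two-point function} of a vector $T$ of self-adjoint operators, in a finite system with Hamiltonian $L$, is $w\mapsto\TR\TT[e^{\int L}T(0)\otimes T(w)]/\TR\, e^L$. By the spectral theorem it lies in $\KK$. Conversely, \eqref{gen} is the two-point function of off-diagonal operators of a two-level system.

The cone $\KK$ is closed under conjugation and contains the constant real positive semidefinite matrices, and $K\cdot K'$ is real on it. Tensor products and real linear images of two-point functions are two-point functions. Two-point functions of uniformly bounded operators are bounded and analytic in the strip $0<\operatorname{Re}w<1$. Hence they form a precompact set, both in $L^2$ and for pointwise convergence on $(0,1)$.

Given bounded vectors $T_i$ of self-adjoint one-site operators, let
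\[
\hat Q(u,v)=\frac1N\sum_iT_i(u)\otimes T_i(v).
\]
Unless stated otherwise $T_i=S_i$. The partition function with \emph{bath} $K\in\KK$ is
\begin{equation}\label{ZK}
Z(L,K)=\TR\TT\exp\Bigl(\int\bigl(L+\textstyle\sum_ih_i\bigr)\displaystyle+\frac N2\iint K(v-u)\cdot\hat Q(u,v)\,du\,dv\Bigr).
\end{equation}
It is defined by expanding in powers of the last term, and the series converges absolutely by Lemma~\ref{Holder}. Let $f=\log Z$. The time-ordered average $\la Y\ra$ is obtained by inserting $Y$ in \eqref{ZK} and dividing by $Z$.

\begin{lemma}\label{bath}
Let $L$ be self-adjoint and $K\in\KK$.
\begin{enumerate}
\item[(a)] $Z>0$ and $|\la Y\ra|\le\|Y\|$. The function $f$ is convex in $L$, its gradient is a density matrix, and $e^{\la A\ra}\le Z(L+A,K)/Z(L,K)\le\la e^A\ra$ for self-adjoint $A$.
\item[(b)] The derivative of $f$ in a direction $K'$ is $\frac N2K'\cdot Q$, where $Q(w)=\la\hat Q(0,w)\ra$ is a limit of two-point functions.
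\item[(c)] Suppose $k,K-k\in\KK$. Give the part $k$ the \emph{amplitude} $b$, at some or all sites, by replacing $k(v-u)$ with $b(u)b(v)k(v-u)$. For real constant $b$, $f$ is jointly convex in $(L,b)$. For complex step functions $L(u),b(u)$, Lemma~\ref{Holder} holds with $f$, evaluated at $\operatorname{Re}L(u)$ and $\operatorname{Re}b(u)$, on the right.
\item[(d)] Adding a constant real matrix $M\ge0$ to $K$ is the same as averaging $Z$ over fields $\sum_i\zeta_i\cdot T_i$, with independent centered Gaussian $\zeta_i$ of covariance $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that the kernels are finite sums of generators. For each generator, attach to each site $r$ copies of its two-level system, each coupled by $r^{-1/2}T_i\cdot B$ with $B$ the off-diagonal operators. Divide by the partition function of the uncoupled copies and expand in the coupling. Only terms in which every copy occurs an even number of times survive. So the $2j$th time-ordered moment of the total field at a site is at most $C^j(2j-1)!!$, and it converges to the sum over pairings as $r\to\infty$.

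By dominated convergence the finite system converges to \eqref{ZK}, also with insertions and amplitudes. Thus (a)--(c) are inherited from finite systems, where the inequalities in (a) are those of Peierls-Bogoliubov and Golden-Thompson. The series is continuous in $K$, and (b) keeps $f$ bounded, so they extend to all of $\KK$. Part (d) is Wick's formula.
\end{proof}

Let $A=\sum g_kA_k$, with independent standard Gaussians $g_k$ and self-adjoint $A_k$ such that $\sum\|A_k\|^2\le v$. Part (a) and Wick's formula give
\begin{equation}\label{ratio}
\E\bigl[(Z(L+A,K)/Z(L,K))^{\pm2}\bigr]\le e^{2v}.
\end{equation}
We also use the following bound on $(\mathbb C^n)^{\otimes N}$, see \cite{Tr}:
\begin{equation}\label{series}
\mathbb P(\|A\|>t)\le2n^Ne^{-t^2/2v}.
\end{equation}

For a density matrix $\rho$ on $(\mathbb C^n)^{\otimes N}$, let $s_K(\rho)=\inf_L[f(L,K)-\la L\ra_\rho]$. By convexity
\[
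f(L,K)=\max_\rho\,[s_K(\rho)+\la L\ra_\rho],
\]
and the gradient of $f$, which we call the Gibbs state, attains the maximum. By (b),
\begin{equation}\label{sLip}
|s_K-s_{K'}|\le\tfrac N2\sup_Q|(K-K')\cdot Q|\le CN\|K-K'\|,
\end{equation}
where $Q$ ranges over a compact set that does not depend on $N$.

Write $m(\rho)=(\la S_i\ra_\rho)_i\in\B^N$ and $w\cdot S=\sum_iw_i\cdot S_i$. We call $\rho$ \emph{clustering} if $\Var_\rho(w\cdot S)\le N^{2/3}|w|^2$ for all $w\in(\R^D)^N$.

\begin{lemma}\label{cluster}
Suppose that $\|K\|\le M$ and $\|[L,w\cdot S]\|\le M\sqrt N|w|$ for all $w$. Let $\chi$ be the Hessian of $z\mapsto f(L+z\cdot S,K)$ at $0$. Then in the Gibbs state
\[
\Var(w\cdot S)\le C_M(N\|\chi\|)^{1/2}|w|^2 .
\]
Moreover, for fixed $\lambda>0$, large $N$ and any $\ell\in\B^N$, the maximum of $s_K(\rho)+\la L\ra_\rho+\lambda|m(\rho)-\ell|^2$ is attained at a clustering state.
\end{lemma}

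\begin{proof}
Let $|w|=1$, $A=w\cdot S-\la w\cdot S\ra$ and $G(u)=\la A(0)A(u)\ra$. Then $0\le G\le4N$ and $\int G\le\|\chi\|$. Differentiating the series in $u$ replaces $A(u)$ by
\[
[L+\textstyle\sum_ih_i,A](u)\displaystyle+\sum_{i,a,b}\int K^{ab}(v-u)[S_i^a,A](u)\,S_i^b(v)\,dv .
\]
So $|G'|\le C_MN$, and therefore $G(0)^2\le C_MN\int G$.

The maximum in the second statement equals
\[
\max_z\,[f(L+z\cdot(S-\ell),K)-|z|^2/4\lambda],
\]
and it is attained by the Gibbs state at a maximizing $z$. There $|z|\le4\lambda\sqrt N$ and $\|\chi\|\le1/2\lambda$, so the first statement applies.
\end{proof}

In a clustering state, Cauchy-Schwarz gives $\sum_j|\la(S_j-m_j)A\ra_\rho|^2\le2N^{2/3}\|A\|^2$ for every operator $A$. Telescoping over the factors of each term in \eqref{Ham} shows that
\begin{equation}\label{super}
\la H(S)\ra_\rho-H(m(\rho))\ \text{ is $CN^{1/3}$-Lipschitz in the Gaussian variables.}
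\end{equation}

\section{Classical Ground States}\label{Classical}

For classical configurations,
\[
\E H(\sigma)H(\sigma')=N\xi_0(R)+O(1),\qquad R=\frac1N\sum_i\sigma_i\otimes\sigma_i',
\]
where $\xi_0(R)=\sum_p\E[J\cdot R^{\otimes p}J]$. Union bounds over nets of spheres, using \eqref{series} for the last term, show that
\begin{equation}\label{norms}
\sup_{m\in\B^N}\Bigl(\frac{|H(m)|}N+\frac{|\nabla H(m)|}{\sqrt N}+\|\nabla^2H(m)\|\Bigr)+\sup_{|w|=1}\frac{\|[H(S),w\cdot S]\|}{\sqrt N}\le C,
\end{equation}
both in $L^2$ and with probability tending to one. Let $\mu_m$ be the empirical measure of $m\in\B^N$. A rearrangement of $m$ is a permutation of its $N$ entries.

\begin{lemma}\label{gs}
There is a function $e$ of probability measures on $\B$, Lipschitz for the Wasserstein distance $W_2$, such that the maximum of $H$ over the rearrangements of $m$ is $Ne(\mu_m)+o(N)$, uniformly in $m\in\B^N$.
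\end{lemma}

\begin{proof}
We use \cite[Theorem 1.1]{Ho} with zero path. Let $P_1$ be a compactly supported probability measure on a Euclidean space, and let $\xi'$ be a polynomial with $\xi'(0)=0$. Let $H_M'$ be a centered Gaussian process on configurations of $M$ spins, with covariance $M\xi'(R(\sigma,\sigma'))$. The theorem says that for $t\ge0$,
\[
\frac1M\E\log\int\exp\bigl(\sqrt{2t}\,H'_M(\sigma)-tM\xi'(R(\sigma,\sigma))\bigr)\,dP_1^{\otimes M}(\sigma)
\]
converges as $M\to\infty$.

Fix $v\in\B^k$ and group the sites in blocks of $k$. Regard each block as one spin, with $P_1$ uniform on the rearrangements of $v$. Allowing repeated indices in \eqref{Ham} changes the maxima below by $o(N)$. It makes the covariance exactly of the above form, with $\xi'(R)=k\xi_0(k^{-1}\sum_lR_{ll})$. The self-overlap term is constant. Letting $t\to\infty$, we find that $N^{-1}\E\max H$, over the configurations in which every block is a rearrangement of $v$, has a limit $e_v$. (For convex $\xi_0$ this follows instead from superadditivity, by the Sudakov-Fernique inequality.)

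Let $Ne_N(m)$ be the expected maximum over all rearrangements of $m$. By \eqref{norms}, $e_N$ is $W_2$-Lipschitz. Take $m$ to be $v$ repeated. Clearly $e_N(m)\ge e_v-o(1)$. On the other hand the maximizer, with ties broken at random, is a uniformly distributed rearrangement of $m$. So the empirical measure of one of its blocks is within $\omega_k$ of $\mu_v$ in root mean square $W_2$ distance, where $\omega_k\to0$ uniformly in $v$. By \eqref{norms}, $e_N(m)\le e_v+C\omega_k+o(1)$.

It follows that $e_N(m)$ converges whenever $\mu_m$ does, and the convergence is uniform by compactness. Finally, apply Gaussian concentration to the polynomially many empirical measures on a fixed grid, and refine the grid.
\end{proof}

For $\ell\in\B^N$ put
\[
H^\ell(d)=H(\ell+d)-H(\ell)-\nabla H(\ell)\cdot d .
\]
This is a Hamiltonian of the form \eqref{Ham} in the variables $(d_i,\ell_i)\in\R^{2D}$. Let $\xi$ be its covariance polynomial, a function of $2D\times2D$ matrices. Since $H^\ell$ has no terms of degree less than two in $d$,
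\begin{equation}\label{xi}
\parbox{0.8\textwidth}{each monomial of $\xi$ has at least two row indices and at least two column indices among the first $D$.}
\end{equation}

\begin{lemma}\label{chaos}
Fix $k$ and divide the sites into at most $k$ classes. Let $v\in\B^N$ be constant on each class. Let $d$ take at most $k$ values and sum to zero over each class, with $v+d\in\B^N$. Let $\mathcal D$ be the set of rearrangements of $d$ within the classes. Then, uniformly in these choices,
\[
\E\max_{\mathcal D}H^v\le N\bigl(e(\mu_{v+d})-e(\mu_v)\bigr)+o(N).
\]
\end{lemma}

\begin{proof}
On $\mathcal D$ we have $\sum_i\sigma_i\otimes v_i=0$. So by \eqref{xi} the covariance of $H^v$ is at most $C(N|R|^2+1)$ in absolute value.

Take two copies of the disorder with correlation $t$. Let $\la\cdot\ra_t$ be the product of their Gibbs measures on $\mathcal D$ at an inverse temperature $\lambda$, and let $R$ be the overlap of the two samples. At $t=0$ the samples are, after averaging, independent and uniform. Thus $\E\la R\ra_0=0$, and concentration for random permutations gives $\E\la e^{a_0N|R|^2}\ra_0\le C$ for some $a_0>0$.

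Gaussian integration by parts expresses the $t$-derivative through four overlaps with the same law. Since $\E[Xe^{aX'}]\le\E[Xe^{aX}]$ for $a\ge0$ and equidistributed $X,X'\ge0$, we obtain
\[
\partial_t\E\la e^{aN|R|^2}\ra_t\le C\lambda^2\,\E\la(N|R|^2+1)e^{aN|R|^2}\ra_t .
\]
Letting $a$ decrease from $a_0$ at rate $C\lambda^2$ shows that $\phi(t):=\E\la|R|^2\ra_t$ is $O(1/N)$ at some $t>0$ independent of $N$. Now $\phi(t)$ is an average over $i,j$ of the correlation between the values of $\la\sigma_i\cdot\sigma_j\ra$ at the two disorders. By the Hermite expansion it is a power series in $t$ with nonnegative coefficients. H\"older's inequality then gives $\phi(t)\to0$ for every $t<1$.

Given the disorder, let $\nu$ be the conditional mean of the Gibbs measure of a $t$-correlated copy. Then $\E\nu^{\otimes2}[|R|^2]=\phi(t^2)\to0$ and $\E\nu[H^v]\ge t(\E\max_{\mathcal D}H^v-N\lambda^{-1}\log k)$. For $\eta>0$ define
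\[
W=\max\bigl\{\nu[H^v]:\ \nu\text{ a probability measure on }\mathcal D,\ \nu^{\otimes2}[|R|^2]\le\eta^2\bigr\}.
\]
Letting $t\to1$ and $\lambda\to\infty$, we get $\E W\ge\E\max_{\mathcal D}H^v-o(N)$.

The Lipschitz constant of $W$ in the Gaussian variables is at most $C(\eta\sqrt N+1)$. Hence, with probability tending to one, $W\ge\E W-C_k\eta N$ simultaneously for all of the at most $k^N$ ways of placing the classes. Choose the placement that maximizes $H(v)$, and the optimal $\nu$ for it. We have $|\nu[\sigma]|^2\le C\eta N$, so
\[
\nu[H(v+\sigma)]\ge H(v)-C\sqrt\eta N+W .
\]
Apply Lemma~\ref{gs} and let $\eta\to0$.
\end{proof}

Now fix finitely many \emph{classes} $c$, with probabilities $\pi_c>0$ and labels $\ell_c\in\B$. Let $\mu=\sum\pi_c\delta_{\ell_c}$. Give the sites i.i.d.\ classes $c_i$, independent of the couplings, and put $\ell_i=\ell_{c_i}$. From now on $\E$ includes the average over classes. For $x=(x_c)$ let $\|x\|^2=\sum\pi_c|x_c|^2$. For $d\in(\R^D)^N$, let $\bar d$ be obtained by replacing each $d_i$ with the average of $d$ over the class of $i$.

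\begin{proposition}\label{tangent}
There are constants $C,C_0$, independent of the classes, and a vector $x^0$ with $\|x^0\|\le C$, such that uniformly in $m=\ell+d\in\B^N$,
\[
H^\ell(d)+\sum_ix^0_{c_i}\cdot d_i\le N\bigl(e(\mu_m)-e(\mu)\bigr)+C_0|\bar d||d|+o(N).
\]
\end{proposition}

\begin{proof}
Rearrange the classes so as to maximize $H(\ell)$. Let $x^0_c$ be a subsequential limit of the expected average of $\nabla_iH$ over class $c$ at the maximizer. Keep this arrangement and replace each $\ell_c$ by some $v_c\in\B$. By \eqref{norms},
\[
e\Bigl(\sum\pi_c\delta_{v_c}\Bigr)\ge e(\mu)+\sum\pi_cx_c^0\cdot(v_c-\ell_c)-C\|v-\ell\|^2 .
\]
Take $v=\ell+\bar d$. Again by \eqref{norms}, $H^\ell(d)\le H^v(d-\bar d)+C|\bar d||d|$. If $m$ takes values in a fixed grid, there are only polynomially many joint empirical measures of $(c_i,m_i)$. Lemma~\ref{chaos} and Gaussian concentration then give $H^v(d-\bar d)\le N(e(\mu_m)-e(\mu_v))+o(N)$ for all such $m$. Combine these three bounds and refine the grid.
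\end{proof}

\section{The Fluctuation Model}\label{Fluct}

Fix $\eps\in(0,1]$. For a state $\rho$ with $m=m(\rho)$, let
\[
\GG_K(\rho)=s_K(\rho)+\la H(S)\ra_\rho-H(m)+Ne(\mu_m)+\eps|m|^2 .
\]
Thus the energy of the magnetizations is replaced by its best value among rearrangements, and large magnetizations are slightly rewarded. Define
\[
U_N(K)=\frac1N\E\max_{\rho\text{ clustering}}\GG_K(\rho),\qquad
V_N=\sup_{K\in\KK}\Bigl[U_N(K)-\frac{\|K\|^2}\eps\Bigr],\qquad V=\limsup_NV_N .
\]
By \eqref{super}, the maximum in $U_N$ is within $o(N)$ of its mean.

Take a finite $\eta$-net of $\B$ and a vector $\ell$ with entries in it. Let $\Gamma_K(\ell)$ be the maximum of $\GG_K$ over the clustering states with $|m_i(\rho)-\ell_i|\le\eta$ for all $i$. We consider only those $\ell$ for which such states exist. The mean of $\Gamma_K(\ell)$ is invariant under rearrangements. There are at most $C_\eta^N$ vectors $\ell$, so \eqref{super} gives
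\begin{equation}\label{cells}
\max_\ell|\Gamma_K(\ell)-\E\Gamma_K(\ell)|=o(N),\qquad \max_\ell\E\Gamma_K(\ell)=NU_N(K)+o(N).
\end{equation}

\begin{lemma}\label{approx}
$|V_N-\alpha_N|\le C\eps+o(1)$.
\end{lemma}

\begin{proof}
By \eqref{sLip}, $0\le V_N-U_N(0)\le C\eps$. By Lemma~\ref{cluster}, $s_0+\la H(S)\ra+\eps|m|^2$ is maximized at a clustering state. By Lemma~\ref{gs}, $H(m)\le Ne(\mu_m)+o(N)$. So $\alpha_N\le U_N(0)+o(1)$.

Conversely, take the $\ell$ that maximizes $\E\Gamma_0(\ell)$ and rearrange it to maximize $H(\ell)$. The state attaining $\Gamma_0$ at this rearrangement has $H(m)\ge Ne(\mu_m)-C\eta N-o(N)$. By \eqref{cells} and the variational principle, $\alpha_N\ge U_N(0)-\eps-C\eta-o(1)$. Let $\eta\to0$.
\end{proof}

It therefore suffices to show that $V_N$ converges for each $\eps$. Choose classes as in Section~\ref{Classical}, and set
\[
\tau_i=S_i-\ell_i,\qquad \bar\tau_c=\frac1{N\pi_c}\sum_{i:\,c_i=c}\tau_i,\qquad x_c=x^0_c+2\eps\ell_c,\qquad \Lambda=1+\frac{C_0^2}\eps .
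\]
The fluctuation model has the parameters $y=(K,z)$, where $K\in\KK$ and $z=(z_c)$. It is given by
\begin{gather*}
L_N(z)=H^\ell(\tau)+\sum_i(x_{c_i}+z_{c_i})\cdot\tau_i-\Lambda N\sum_c\pi_c|\bar\tau_c|^2,\\
f_N(y)=f(L_N(z),K)+N\gamma,\qquad \gamma=e(\mu)+\eps\|\ell\|^2 .
\end{gather*}
Fix a dense sequence $(k_j)$ in $\KK$, with $k_1$ the identity matrix. We consider kernels
\begin{equation}\label{center}
K^\circ=K^*+\sum_j\eps_jk_j,\qquad K^*\in\KK,\quad\eps_j>0,
\end{equation}
and define
\[
\Pi(y)=\frac1\eps\bigl(\|K\|^2+\|K-K^\circ\|^2+\|z\|^2\bigr),\qquad G_N=\max_y\Bigl[\frac1N\E f_N(y)-\Pi(y)\Bigr].
\]
By \eqref{sLip}, maximizers exist and are bounded uniformly in $N$.

Consider the following changes: altering the classes of $o(N)$ sites, adding one site, and replacing the normalizing factor $N$ in $L_N$ by a number in $[N,N+1]$. By \eqref{series}, each changes $L_N(z)$ by $o(N)$ in norm, also in expectation. Together with Gaussian concentration this gives $f_N(y)=\E f_N(y)+o(N)$ and $G_{N+1}-G_N\to0$.

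\begin{lemma}\label{margin}
\textup{(a)} Let $y=y_N$ be bounded. Uniformly over all states $\rho$, with $d=m(\rho)-\ell$,
\[
s_K(\rho)+\la L_N(z)\ra_\rho+N\gamma-N\Pi(y)+\frac N\eps\|K-K^\circ\|^2+\frac\eps4|d|^2\le NV_N+o(N).
\]
In particular $G_N\le V_N+o(1)$.

\textup{(b)} Given $\delta>0$, the classes and $K^\circ$ can be chosen so that $\limsup G_N>V-\delta/2$.
\end{lemma}

\begin{proof}
(a) We have $\sum_iz_{c_i}\cdot d_i\le\frac N\eps\|z\|^2+\frac\eps4|d|^2+o(N)$. So it is enough to prove
\[
s_K(\rho)+\la L_N(0)\ra_\rho+N\gamma+\tfrac\eps2|d|^2\le NU_N(K)+o(N).
\]
By Lemma~\ref{cluster} and \eqref{norms} we may assume that $\rho$ is clustering. With $m=m(\rho)$,
\begin{equation}\label{split}
\la H^\ell(\tau)\ra_\rho=\la H(S)\ra_\rho-H(m)+H^\ell(d),\qquad |m|^2=|\ell|^2+2\ell\cdot d+|d|^2 .
\end{equation}
Also $N\sum\pi_c\la|\bar\tau_c|^2\ra_\rho\ge|\bar d|^2-o(N)$. By Proposition~\ref{tangent}, the left side of the desired inequality is at most
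\[
\GG_K(\rho)-\tfrac\eps2|d|^2+C_0|\bar d||d|-\Lambda|\bar d|^2+o(N)\le\GG_K(\rho)+o(N).
\]

(b) Pass to a subsequence along which $V_N\to V$ and near-maximizers in $V_N$ converge weakly to some $K^*\in\KK$. By \eqref{sLip} and the weak lower semicontinuity of the norm, $U_N(K^*)-\|K^*\|^2/\eps\to V$.

Fix an $\eta$-net and let $\ell^N$ maximize $\E\Gamma_{K^*}$. Along a further subsequence $\mu_{\ell^N}$ converges to some $\mu$, and we take the atoms of $\mu$ as the classes. Given $(c_i)$, rearrange $\ell^N$ to agree with $\ell$ at all but $o(N)$ sites. The state attaining $\Gamma_{K^*}$ there has $|d|^2\le\eta^2N+o(N)$. As it is clustering, $\sum\pi_c\la|\bar\tau_c|^2\ra\le\eta^2+o(1)$.

Use it as a trial state for $f_N(K^*,0)$. By \eqref{split}, \eqref{norms} and \eqref{cells},
\[
\frac1N\E f_N(K^*,0)\ge U_N(K^*)-C\eta-\Lambda\eta^2-o(1).
\]
Now choose $\eta$ and $\|\sum\eps_jk_j\|$ small.
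\end{proof}

\section{Existence of the Pressure}\label{Pressure}

Fix $\delta\in(0,1)$ and make the choices of Lemma~\ref{margin}(b). In this section the constants $C$ and $O(\cdot)$ may depend on $\eps$, but not on $\delta$, the classes or $K^\circ$. Constants $C'$ may depend on all of these.

We take $T_i=(\tau_i,\ell_i)$, so that $S_i=\Sigma T_i$ where $\Sigma$ adds the two halves. The bath $K$ for $S$ is the bath $\Sigma^{\mathsf t}K\Sigma$ for $T$. From here on $\hat Q$ is formed from $T$, and $\hat Q^S=\Sigma\hat Q\Sigma^{\mathsf t}$. We use the superscript $S$ in the same way for kernels.

Let $y=(K,z)$ be a maximizer in $G_N$. Put $q=\E\la\hat Q(0,\cdot)\ra$ and $t_c=\E\la\bar\tau_c\ra$. Then
\begin{equation}\label{opt}
K=K(q):=\tfrac12K^\circ+\tfrac\eps8\overline{q^S},\qquad z=\tfrac\eps2t .
\end{equation}
Indeed $K(q)\in\KK$, and the derivative of the objective in the admissible direction $K(q)-K$ is $\frac4\eps\|K(q)-K\|^2$, which must therefore vanish. By \eqref{center}, $K-\frac12\sum\eps_jk_j\in\KK$. This lets us perturb $K$ in both directions along every $k_j$.

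Consider a sequence of sizes with $G_N\ge V-\delta-o(1)$. Let $y_N$ be a maximizer in $G_N$ or in $G_{N+1}$. Pass to a subsequence along which the quantities in \eqref{opt} converge, and from now on write $q$ and $t$ for their limits. By \emph{the system} we mean the model at $y_N$ with $N$ or $N+1$ sites and any normalization in $[N,N+1]$. For each of these, $y_N$ is a maximizer up to $o(1)$.

\begin{lemma}\label{factor}
The averages of the system are mixtures $\la\cdot\ra=\E_\zeta\la\cdot\ra_\zeta$ with the following properties, in probability over the disorder and $\zeta$.
\begin{enumerate}
\item[(i)] $\|K(q)-K^\circ\|^2\le C\delta$, and $\frac1N\sum_j|\la\tau_j\ra_\zeta|^2\le C\delta+o(1)$.
\item[(ii)] $\la|\bar\tau_c-t_c|^2\ra_\zeta\to0$ for each $c$. In particular $\|t\|^2\le C\delta$.
\item[(iii)] Fix distinct $u,v\in(0,1)$. Uniformly over products $Y$ of a bounded number of components of the $T_j$, at arbitrary sites and times,
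\[
\frac1N\sum_j\bigl|\la(T_j(u)-\la T_j\ra_\zeta)Y\ra_\zeta\bigr|^2\to0,\qquad
\la(\hat Q(u,v)-q(v-u))Y\ra_\zeta\to0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the mixture.} Let $L$ be the Hamiltonian of the system. For $0\le s\le N^{-1/2}$ put $\Phi(s,\zeta)=f(L+\zeta\cdot S,K-sk_1)$. By Lemma~\ref{bath}(d), $e^\Phi$ solves the backward heat equation. Run the diffusion $d\zeta=\nabla\Phi\,ds+dB$ from $0$, with $B$ a standard Brownian motion. At time $s$, its law is the Gaussian law tilted by $e^{\Phi(s,\cdot)}$. So $\la\cdot\ra=\E_\zeta\la\cdot\ra_\zeta$, where $\la\cdot\ra_\zeta$ is the average belonging to $\Phi(s,\zeta)$.

The martingale $\nabla\Phi$ satisfies $d\nabla\Phi=\nabla^2\Phi\,dB$ and $|\nabla\Phi|^2\le N+1$. Hence we can fix a deterministic $s\le N^{-1/2}$ at which $\E\TR(\nabla^2\Phi)^2\le2N^{3/2}$. Since $|\zeta|=o(\sqrt N)$, Lemma~\ref{cluster} gives
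\begin{equation}\label{RS}
\sup_{|w|=1}\Var_\zeta(w\cdot S)=o(N).
\end{equation}
The field $\zeta$ and the removal of $sk_1$ change $f$ by $o(N)$ at all values of the parameters. So Lemma~\ref{margin}(a), applied to the state $\la\cdot\ra_\zeta$, proves (i).

\emph{Step 2: averages in time.} Let $k=\frac14\eps_jk_j$ and give this part of the bath the amplitude $1+b$. Let $\varphi(b)$ be the resulting change in $\Phi$, minus $Nb\,k\cdot q^S$. Then $\varphi$ is convex and $\varphi(0)=0$. Near-maximality of $y_N$ and \eqref{opt} give $\varphi(b)\le N(C'b^2+o(1))$ for each fixed $|b|\le1$. By convexity, for every $\varrho>0$,
\begin{equation}\label{flat}
\sup_{|b|\le\varrho/N}\varphi(b)\le o(1).
\end{equation}
The same convexity argument in the parameter $z$ gives $\la\bar\tau_c\ra_\zeta\to t_c$. With \eqref{RS} this proves (ii).

Let $a$ be a real step function with $|a|\le1$. Use the amplitude $1+\omega a(u)/N$, insert $Y$, and multiply by $\exp(-\omega\,k\cdot q^S\int a-\Phi)$. This defines an entire function of $\omega$. By Lemma~\ref{bath}(c) and \eqref{flat}, it is at most $(1+o(1))\|Y\|$ in modulus for $|\omega|\le\varrho$. Apply Cauchy's estimate at $\omega=0$ and let $\varrho\to\infty$. We get, uniformly in $Y$,
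\begin{equation}\label{weak}
\iint a(u)k(v-u)\cdot F_Y(u,v)\,du\,dv\to0,
\end{equation}
where $F_Y(u,v)=\la(\hat Q^S(u,v)-q^S(v-u))Y\ra_\zeta$.

The $F_Y$ are bounded and have the symmetry $F(u,v)=F(v,u)^{\mathsf t}$. We claim that a function $F\in L^2$ with this symmetry vanishes if all the integrals in \eqref{weak} do. The generators \eqref{gen} span the kernels $Me^{\omega w}+M^{\mathsf t}e^{\omega(1-w)}$, with $M$ any matrix. So, almost everywhere,
\[
F(u,u+w)=-F(u,u-w)^{\mathsf t}=-F(u-w,u).
\]
For irrational $w$, a periodic function of $u$ that changes sign under the shift by $w$ has no nonzero Fourier coefficient. This proves the claim. Hence $F_Y\to0$ weakly in $L^2$, uniformly in $Y$.

Next let $A=\frac1Nw\cdot(S-\la S\ra_\zeta)$ with $|w|\le\sqrt N$. By \eqref{RS} and Lemma~\ref{bath}(a), adding $bA$ to the Hamiltonian multiplies $e^\Phi$ by at most $1+o(1)$, for bounded $b$. The same use of Cauchy's estimate gives $\int a(u)\la A(u)Y\ra_\zeta\,du\to0$, uniformly in $w$ and $Y$.

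\emph{Step 3: equicontinuity in time.} Multiply all terms of the Hamiltonian whose index set contains a site $j$, and the amplitude of the bath at $j$, by $b$. Let $\Theta_j(b)$ be the factor by which $e^\Phi$ changes. Then $\E_\zeta\Theta_j(b)$ is the same factor for the original system. Comparing with $b=0$ and using \eqref{ratio}, we see that $\E\Theta_j(b)\le C'_b$.

Fix $\varrho>1$ and call $j$ good if $\Theta_j(\pm\varrho)\le M$, where $M\ge1$. For large $M$, uniformly in $N$, all but a small fraction of the sites are good with probability close to one. At a good site, $\Theta_j\le M$ on $[-\varrho,\varrho]$ by convexity.

Let $j$ be good, and suppose $Y$ has no factor at site $j$ with time in $[u,u']$. Apply a complex factor $b$ during this interval only. The unnormalized averages of $T_j(u)Y$ and $T_j(u')Y$, divided by $e^\Phi$, are entire in $b$. They are bounded by $C\|Y\|M^{u'-u}$ for $|b|\le\varrho$. They agree at $b=0$, because site $j$ does not evolve during the interval. By Cauchy's estimate, at $b=1$,
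\[
|\la(T_j(u)-T_j(u'))Y\ra_\zeta|\le C\|Y\|M^{u'-u}/(\varrho-1).
\]

Choose first $\varrho$ large, then $M$ large, then $u'-u$ small. A product $Y$ as in (iii) involves only boundedly many sites. So the functions in Step 2 are asymptotically equicontinuous off the diagonal, uniformly in $w$ and $Y$, and they tend to zero pointwise. Duality in $w$ gives the first part of (iii). The second part follows, since $\hat Q$ is determined by $\hat Q^S$, the $\bar\tau_c$ and the class sizes.
\end{proof}

We now introduce the one-site functional. Let $\psi_c(B,x)$ be the logarithm of \eqref{ZK} for a single site, with $T=(S-\ell_c,\ell_c)$, $L=x\cdot T$ and bath $B\in\KK$. A field in $\R^D$ acts on the first half of $T$. With $\Lambda'=\Lambda-\eps/4$, define
\[
\Psi(B)=\sum_c\pi_c\min_{v\in\R^D}\bigl[\psi_c(B,x_c-2\Lambda'v)+\Lambda'|v|^2\bigr],\qquad
B(q)=\Sigma^{\mathsf t}K(q)\Sigma+\nabla\xi(q),
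\]
where $\nabla\xi$ is applied pointwise in time, and
\[
\AAA(q)=\gamma+\Psi(B(q))-\frac12\int_0^1\bigl(q\cdot\nabla\xi(q)-\xi(q)\bigr)dw-\frac{\|K(q)\|^2+\|K(q)-K^\circ\|^2}\eps .
\]
If $q'$ and $r$ are bounded limits of two-point functions, then $\nabla\xi(q'+r)-\nabla\xi(r)$ is a positive combination of linear images of their tensor products, so it lies in $\KK$. In particular $B(q)\in\KK$.

By Lemma~\ref{bath}(a), the derivatives of $\psi_c$ of any fixed order are bounded uniformly in $c$, $x$ and $B\in\KK$. Here the directions for $B$ may be measured in $L^1$. The function minimized in $\Psi$ has Hessian at least $2\Lambda'\ge1$. So the first three derivatives of $\Psi$ are bounded by $C$. The first derivative is $B'\mapsto\frac12Q_\Psi(B)\cdot B'$, where $Q_\Psi(B)$ is the one-site two-point function at the minimizers, averaged over $c$. The map $Q_\Psi$ is Lipschitz from $L^2$ to $L^\infty$. Direct differentiation gives
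\begin{equation}\label{dA}
D\AAA(q)q'=\tfrac12\bigl(Q_\Psi(B(q))-q\bigr)\cdot DB(q)q' .
\end{equation}

\begin{proposition}\label{increment}
Along the subsequence chosen above,
\begin{gather}
\E f_{N+1}(y_N)-\E f_N(y_N)-\Pi(y_N)=\AAA(q)+O(\delta^2)+o(1),\label{inc}\\
\|Q_\Psi(B(q))-q\|_\infty\le C\delta .\label{fix}
\end{gather}
\end{proposition}

\begin{proof}
Put $r=\frac1N\sum_j\la T_j\ra_\zeta\otimes\la T_j\ra_\zeta$. Up to $o(1)$, Lemma~\ref{factor}(i) shows that its $\tau\tau$ block is $O(\delta)$ and its mixed blocks are $O(\delta^{1/2})$. Let $\xi_p$ be the part of $\xi$ of degree $p$. By \eqref{xi}, again up to $o(1)$,
\begin{equation}\label{small}
\xi_p(r)=O(\delta^2),\qquad
\nabla\xi(r)=\begin{pmatrix}O(\delta)&O(\delta^{3/2})\\O(\delta^{3/2})&O(\delta^2)\end{pmatrix}.
\end{equation}

\emph{Step 1: changing the normalization.} With $N$ sites, move the normalization from $N$ to $N+1$. By the mean value theorem and Gaussian integration by parts, $\E f_N$ changes by
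\[
-\frac12\sum_p(p-1)\Bigl[\E\iint\la\xi_p(\hat Q(u,v))\ra\,du\,dv-\Delta_p\Bigr]+\Lambda\sum_c\pi_c\E\la|\bar\tau_c|^2\ra+o(1),
\]
evaluated at an intermediate normalization. Here $\Delta_p\ge0$ is the normalized sum of the squared thermal averages of the $p$-body terms. By Jensen's inequality and Lemma~\ref{factor}(iii), $\Delta_p\le\E\xi_p(r)+o(1)$. By Lemma~\ref{factor} and \eqref{small}, the change equals
\begin{equation}\label{rescale}
-\frac12\int\bigl(q\cdot\nabla\xi(q)-\xi(q)\bigr)+\Lambda\|t\|^2+O(\delta^2)+o(1).
\end{equation}

\emph{Step 2: adding a site.} Add a site $0$ of class $c$. Apart from the constant $\gamma$, this multiplies the partition function by $X=\E_\zeta X_\zeta$, where $X_\zeta$ is the factor for the component $\zeta$. Up to a term of norm $o(1)$, the new terms in the Hamiltonian are
\[
h_0+(x_c-2\Lambda't_c)\cdot\tau_0-2\Lambda\tau_0\cdot(\bar\tau_c-t_c)+T_0\cdot\Xi .
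\]
The vector $\Xi$ is a polynomial in the other $T_j$ with fresh Gaussian coefficients. Averaging $\Xi(u)\otimes\Xi(v)$ over them gives $\nabla\xi(\hat Q(u,v))$, up to a fraction $O(1/N)$ of the terms. Let $\Xi_\zeta$ be the same polynomial evaluated at the vectors $\la T_j\ra_\zeta$. It is a Gaussian vector with covariance $\nabla\xi(r)+o(1)$. With $Q_\zeta=\la\hat Q(0,\cdot)\ra_\zeta$, define
\[
B_\zeta=\Sigma^{\mathsf t}K(q)\Sigma+\nabla\xi(Q_\zeta)-\nabla\xi(r),\qquad
\tilde X_\zeta=\exp\psi_c(B_\zeta,\,x_c-2\Lambda't_c+\Xi_\zeta).
\]
Note that $B_\zeta\in\KK$, since $Q_\zeta-r$ is the two-point function of the centered operators.

We claim that $X_\zeta-\tilde X_\zeta\to0$ in $L^2$, also when boundedly many factors $T_0(u)$ are inserted in both. Expand $X_\zeta$ in the last two of the new terms. The term of order $k$ has $L^2$ norm at most $(C')^k/\sqrt{k!}$, so we may argue term by term and at fixed distinct times. Terms containing $\bar\tau_c-t_c$ tend to zero by Lemma~\ref{factor}.

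For the remaining terms write $\Xi=\Xi_\zeta+\Xi'$. Compute the mean and the mean square of $\la\Xi'(u_1)\cdots\Xi'(u_k)\ra_\zeta$ over the fresh couplings by Wick's formula. By Lemma~\ref{factor}(iii), a contraction within one copy of the average may be replaced by $\nabla\xi(q)-\nabla\xi(r)$, at the relevant time difference. A contraction between the two copies may be replaced by zero. So this average is asymptotic in $L^2$ to the sum over pairings with the kernel $\nabla\xi(Q_\zeta)-\nabla\xi(r)$. Summing the series gives $\tilde X_\zeta$, which proves the claim.

Let $\tilde X=\E_\zeta\tilde X_\zeta$. By \eqref{ratio} and Jensen's inequality, $X$ and $\tilde X$ have bounded moments of orders $\pm2$. We may therefore replace $X$ by $\tilde X$ in $\E\log X$ and in the expected averages of operators at site $0$.

\emph{Step 3: the fixed point equation.} Let $\psi^0_c$ and $\la\cdot\ra^0_c$ refer to the one-site problem with bath $B(q)$ and field $x_c-2\Lambda't_c$. Let $O$ be a component of $\tau_0$ or of $T_0(u)\otimes T_0(v)$. Put $A=e^{-\psi_c^0}\tilde X$, and let $A'$ be the same quantity with $O-\la O\ra_c^0$ inserted. Then $|A'|\le CA$. By Lemma~\ref{bath}(d), averaging over $\Xi_\zeta$ restores the term $\nabla\xi(r)$ in the bath. Thus
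\begin{equation}\label{annealed}
\E A=1+o(1),\qquad\E A'=o(1).
\end{equation}
By \eqref{small} and the bounds on the derivatives of $\psi_c$, we have $\E(A-1)^2+\E|A'|^2\le C\delta+o(1)$. Since
\[
|A'/A-A'|\le|A'||A-1|+C(A-1)^2,
\]
we conclude that $|\E[A'/A]|\le C\delta+o(1)$.

The $N+1$ sites are exchangeable. Applying Lemma~\ref{factor} to the system with $N+1$ sites, we obtain
\begin{equation}\label{near}
|t_c-\la\tau_0\ra_c^0|\le C\delta,\qquad
\Bigl\|q-\sum_c\pi_c\la T_0(0)\otimes T_0(\cdot)\ra^0_c\Bigr\|_\infty\le C\delta .
\end{equation}
The function minimized in $\Psi(B(q))$ has gradient $2\Lambda'(t_c-\la\tau_0\ra^0_c)$ at $t_c$. So $t_c$ is within $C\delta$ of the minimizer. This proves \eqref{fix}, and also
\begin{equation}\label{Psi}
\sum_c\pi_c\psi_c^0+\Lambda'\|t\|^2=\Psi(B(q))+O(\delta^2).
\end{equation}

\emph{Step 4: the increment.} By \eqref{annealed}, $\E\log\tilde X\le\psi_c^0+o(1)$. For a lower bound use $\log\tilde X\ge\E_\zeta\log\tilde X_\zeta$, and interpolate by
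\[
\E\,\psi_c\bigl(B_\zeta+(1-s)\nabla\xi(r),\ x_c-2\Lambda't_c+\sqrt s\,\Xi_\zeta\bigr),\qquad0\le s\le1 .
\]
This is $\psi_c^0+o(1)$ at $s=0$. Its derivative is $-\frac12\E[\nabla\xi(r)\cdot\la T_0\ra\otimes\la T_0\ra]+o(1)$, where the average is that of the interpolated one-site problem. In that problem $\E|\la\tau_0\ra|^2\le2|t_c|^2+C\delta+o(1)$, by \eqref{near} and \eqref{small}. So by \eqref{small} the derivative is at least $-C(\delta|t_c|^2+\delta^2)-o(1)$.

Average over $c$ and use $\|t\|^2\le C\delta$. This gives $\E\log X=\sum\pi_c\psi_c^0+O(\delta^2)+o(1)$. Now add $\gamma$ and \eqref{rescale}, and subtract $\Pi(y_N)$, in which the part due to $z$ tends to $\frac\eps4\|t\|^2$. By \eqref{Psi} the result is \eqref{inc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show that $\liminf G_N\ge V-\delta$ if $\delta$ is small enough in terms of $\eps$. Suppose not. Recall that $\limsup G_N>V-\delta/2$ and $G_{N+1}-G_N\to0$.

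There are infinitely many $N$ with $G_N\ge V-\delta>G_{N+1}$. For these, let $y_N$ be a maximizer in $G_N$. The left side of \eqref{inc} is then at most
\[
(N+1)G_{N+1}-NG_N\le G_{N+1}<V-\delta .
\]
There are also infinitely many $N$ with $G_N\le V-\delta/2<G_{N+1}$. For these, let $y_N$ be a maximizer in $G_{N+1}$. The left side of \eqref{inc} is then at least
\[
(N+1)G_{N+1}-NG_N\ge G_{N+1}>V-\delta/2 .
\]
Proposition~\ref{increment} gives kernels $q_1$ and $q_2$, both satisfying \eqref{fix}, such that
\begin{equation}\label{gap}
\AAA(q_2)-\AAA(q_1)\ge\delta/2-C\delta^2 .
\end{equation}

By Lemma~\ref{factor}(i), both $K(q_1)$ and $K(q_2)$ are within $C\sqrt\delta$ of $K^\circ$. So $\|q_1^S-q_2^S\|\le C\sqrt\delta$. The $\ell\ell$ blocks of $q_1$ and $q_2$ agree, and their mixed blocks are $O(\sqrt\delta)$ by Lemma~\ref{factor}(ii). Hence $\|q_1-q_2\|\le C\sqrt\delta$. By \eqref{fix} and the Lipschitz property of $Q_\Psi$, also $\|q_1-q_2\|_\infty\le C\sqrt\delta$.

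Consider $\AAA$ along the segment from $q_1$ to $q_2$, parametrized by $[0,1]$. The baths stay in $\KK$, so its third derivative is $O(\delta^{3/2})$. By \eqref{dA} and \eqref{fix}, its first derivative is $O(\delta^{3/2})$ at both ends. The trapezoid rule gives
\[
|\AAA(q_2)-\AAA(q_1)|\le C\delta^{3/2}.
\]
Since $C$ does not depend on $\delta$, this contradicts \eqref{gap} when $\delta$ is small.

By Lemma~\ref{margin}(a), $\liminf V_N\ge V-\delta$ for all small $\delta$. Hence $V_N$ converges. By Lemma~\ref{approx}, $\limsup\alpha_N-\liminf\alpha_N\le C\eps$, with a constant that does not depend on $\eps$. Thus $\alpha_N$ converges, and the limit is finite by \eqref{series}. The remaining assertions were proved in Section~\ref{Univ}.
\end{proof}

\end{document}
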